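\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\SLEG}{\operatorname{SLE}_\Sigma}
\newcommand{\I}{\textup{(\textbf{I})}}
\newcommand{\II}{\textup{(\textbf{II})}}

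\title{A short proof of the phase theorem for Loewner evolution\\ driven by complex Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gwynne and Pfeffer which describes the phases of the Loewner evolution driven by a complex Brownian motion in terms of the signs of two integrals. The proof rests on a deterministic estimate for the distance from a point to the hull, together with It\^o's formula for the solution of a linear ODE on the circle. It uses no stationary process, ergodic theorem or multi-scale argument. We also show that the conjecturally empty ``dense phase'' is empty, and that the boundary between the swallowing and hitting phases always belongs to the hitting phase. A final section gives a shorter proof of their second theorem, that points are disconnected from $\infty$ before they are absorbed.
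\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Schramm's process $\operatorname{SLE}_\kappa$~\cite{Sch00} is the Loewner evolution driven by a real Brownian motion of variance $\kappa$. Rohde and Schramm~\cite{RS05} showed that it misses a given point when $\kappa\le4$, swallows the point without hitting it when $4<\kappa<8$, and hits it when $\kappa\ge8$.

The Loewner equation still makes sense when the driving function is complex. This was first explored in unpublished work of Rohde and Schramm~\cite{RS}, and deterministic complex drivers have since been studied by Tran~\cite{Tra17}, Lind and Utley~\cite{LU22} and Brummet~\cite{Bru25}. Gwynne and Pfeffer~\cite{GP23} took the driver to be a planar Brownian motion with an arbitrary covariance matrix, and found the analogues of the three phases. Theirs is the only earlier proof we know of. We shorten it in three places.
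\begin{itemize}
\item The hardest step of~\cite{GP23} is to show that, in the appropriate regime, the hull stays at a positive distance from a given point. It is proved there by contradiction, using stationarity, a multi-scale estimate and a zero-one law. We deduce it from one deterministic inequality (Lemma~\ref{lem-dist}).
\item Growth rates are obtained in~\cite{GP23} by starting from a random point, proving that an angular diffusion is stationary (via H\"ormander's theorem) and recurrent, applying Birkhoff's theorem, and transferring to fixed points. We instead solve a Poisson equation and apply It\^o's formula, directly at the fixed point.
\item One integration by parts shows that the two integrals which determine the phase are always ordered (Lemma~\ref{lem-order}). This replaces the explicit computation in the uncorrelated case and rules out a fourth phase.
\end{itemize}

\subsection{Basic definitions}

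\begin{defn}
Given a continuous $U:[0,\infty)\to\C$ and $z\in\C$, let $g_t(z)$ solve
\begin{equation}\label{eqn-loewner}
\partial_t g_t(z)=\frac{2}{g_t(z)-U_t},\qquad g_0(z)=z,
\end{equation}
on its maximal interval of existence $[0,T_z)$, with $T_{U_0}=0$. We call $T_z$ the \emph{absorbing time}, $f_t=g_t-U_t$ the \emph{centered map}, and $L_t=\{z:T_z\le t\}$ the \emph{left hull}. We also put
\[
d_z=\dist\Big(z,\bigcup_{t<T_z}L_t\Big)=\lim_{t\uparrow T_z}\dist(z,L_t)\qquad (z\ne U_0).
\]
\end{defn}

\begin{defn}
Let $\Sigma=\left(\begin{smallmatrix}a&c\\c&b\end{smallmatrix}\right)$ be positive semidefinite. The process $\SLEG$ is the above evolution when $(\re U,\im U)$ is a Brownian motion started from $0$ with covariance $\Sigma t$ at time $t$.
\end{defn}

\subsection{Main results}

\begin{defn}\label{defn-phases}
$\SLEG$ is in one of the following phases if, for each $z\neq0$, the corresponding event has probability one:
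\begin{center}
\begin{tabular}{ll@{\qquad\quad}ll}
\textbf{thin:}& $T_z=\infty,\ d_z>0$; & \textbf{swallowing:}& $T_z<\infty,\ d_z>0$;\\
\textbf{hitting:}& $T_z<\infty,\ d_z=0$; & \textbf{dense:}& $T_z=\infty,\ d_z=0$.
\end{tabular}
\end{center}
\end{defn}

The origin has to be left out because it lies in $L_0$. When $a=0$ we leave out the whole imaginary axis. This is also unavoidable, since the hulls then fill exactly that axis (Section~\ref{sec-c0}).

With $k=2-(a-b)/2$, define the $\pi$-periodic functions
\begin{equation}\label{eqn-coeffs}
\begin{gathered}
\nu(u)=k\cos2u-c\sin2u,\qquad \mu(u)=-k\sin2u-c\cos2u,\\
D(u)=\tfrac a2\sin^2u+\tfrac b2\cos^2u-c\sin u\cos u .
\end{gathered}
\end{equation}
A \emph{stationary density} is a non-negative $2\pi$-periodic function $p$ such that
\begin{equation}\label{eqn-p}
(Dp)''-(\mu p)'=0,\qquad \int_0^{2\pi}p(u)\,du=1 .
\end{equation}
We allow distributional solutions, so the equation says that $(Dp)'-\mu p$ is constant. Set
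\[
\I=\int_0^{2\pi}\nu(u)p(u)\,du,\qquad \II=\int_0^{2\pi}\big(\nu(u)+2\cos2u\big)p(u)\,du .
\]

\begin{thm}[Phases of $\SLEG$]\label{thm-phases}
Let $a,b>0$ and $|c|\le\sqrt{ab}$. A stationary density exists, the two integrals do not depend on its choice, and $\I<\II$. Moreover, $\SLEG$ is
\begin{itemize}
\item in the thin phase if $\I\ge0$;
\item in the swallowing phase if $\I<0<\II$;
\item in the hitting phase if $\II\le0$.
\end{itemize}
For $c=0$ and any $a,b\ge0$, the phase is thin if $a-b\le4$, swallowing if $4<a-b<8$, and hitting if $a-b\ge8$.
\end{thm}

This contains \cite[Theorem 1.8]{GP23}. That theorem also assigns the dense phase to the case $\I\ge0>\II$, which we now see never occurs, as its authors expected. It leaves open the case $\II=0$, $c\ne0$. If $ab=0$, then $c=0$ and \eqref{eqn-p} may have no solution, so the last sentence of Theorem~\ref{thm-phases} is the relevant one; see Remark~\ref{rem-axes}.

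The proof occupies Sections~\ref{sec-basics} and~\ref{sec-phases}. Measured against the clock $A_t=\int_0^t|f_s(z)|^{-2}ds$, the quantity $\log|f_t(z)|$ grows at rate $\I$ and $\log|f_t'(z)/f_t(z)|$ grows at rate $-\II$. The first rate decides whether $T_z$ is finite. By Lemma~\ref{lem-dist}, the second decides whether $d_z$ vanishes.

Several ingredients come from earlier work. From~\cite{GP23} we take the clock, the polar decomposition, the Koebe half of Lemma~\ref{lem-dist}, and the use of an integrating factor and L'H\^opital's rule for the singular ODE. That paper credits part of the analysis of $\I$ to~\cite{RS}. Reading off a growth rate from an angular diffusion goes back to Khasminskii~\cite{Kha67}, and the Poisson equation is a standard way to turn an additive functional into a martingale; see, e.g.,~\cite{Bha82}. The other half of Lemma~\ref{lem-dist} is an explicit instance of the principle behind stable manifold theorems~\cite{Rue79}: a trajectory which is linearly stable carries a neighborhood along with it. Lemma~\ref{lem-order} is a one-dimensional relative of the Fisher information identities of Bedrossian, Blumenthal and Punshon-Smith~\cite{BBP22}.

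In Section~\ref{sec-disconnects}, which is not needed for Theorem~\ref{thm-phases}, we reprove the other main result of Gwynne and Pfeffer, \cite[Theorem 1.10]{GP23}.

\begin{thm}[$\SLEG$ disconnects points]\label{thm-disconnects}
Let $a,b>0$ and $|c|\le\sqrt{ab}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $z\ne0$, a.s.\ $z$ lies in a bounded component of $\C\setminus L_t$ for some $t<T_z$.
\item Almost surely, for every $t>0$, the complement of the unbounded component of $\C\setminus L_t$ has non-empty interior.
\end{enumerate}
\end{thm}

\section{Context and basic properties}\label{sec-basics}

Section~\ref{sec-det} is deterministic and contains the distance estimate. Section~\ref{sec-polar} records the It\^o calculus, and Section~\ref{sec-ode} solves the ODEs on the circle.

\subsection{Loewner evolution with a complex driving function}\label{sec-det}

Here $U$ is any continuous function. Standard ODE theory shows, as for real drivers~\cite[Section 4.1]{Law05}, that $L_t$ is compact and that $g_t$ is holomorphic and injective on $\C\setminus L_t$, with $g_t(z)=z+2t/z+O(|z|^{-2})$ at infinity. For a fixed $z\ne U_0$ and $t<T_z$, write
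\[
Z_t=f_t(z),\qquad A_t=\int_0^t\frac{ds}{|Z_s|^2},\qquad h_t=\frac{|f_t'(z)|}{|Z_t|}.
\]
Unless stated otherwise, limits in $t$ are taken as $t\uparrow T_z$. We note that
\begin{equation}\label{eqn-blowup}
T_z<\infty\quad\Longrightarrow\quad \sup_{t<T_z}|Z_t|<\infty\ \text{ and }\ \inf_{t<T_z}|Z_t|=0 .
\end{equation}
Indeed, $U$ is bounded on $[0,T_z]$ and $|\partial_tg_t(z)|\le2$ whenever $|Z_t|\ge1$, which gives the first claim. If the second failed, the solution of \eqref{eqn-loewner} would extend past $T_z$. Differentiating \eqref{eqn-loewner} in $z$ gives
\begin{equation}\label{eqn-deriv}
\partial_tf_t'(z)=-2f_t'(z)/Z_t^2 .
\end{equation}

\begin{lem}[Distance to the hull]\label{lem-dist}
For every $t<T_z$,
\[
\frac{h_t}{4}\ \le\ \frac1{\dist(z,L_t)}\ \le\ 2\sup_{s\le t}h_s+4\int_0^th_s\,dA_s .
\]
\end{lem}

\begin{proof}
Let $r=\dist(z,L_t)$. By Koebe's quarter theorem~\cite[Chapter 1]{Pom92}, $f_t(B_r(z))$ contains the disk of radius $r|f_t'(z)|/4$ about $Z_t$. Since $f_t$ omits $0$, the first inequality follows.

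For the second, take $w\ne z$ such that $1/|w-z|$ exceeds the right-hand side. We must show that $T_w>t$. The difference $\Delta_s=f_s(w)-Z_s$ is non-zero and satisfies $\partial_s\Delta_s=-2\Delta_s/(Z_sf_s(w))$. Together with \eqref{eqn-deriv}, this gives
\begin{equation}\label{eqn-two-point}
\frac{f_s'(z)}{\Delta_s}=\frac1{w-z}-\int_0^s\frac{2f_r'(z)}{Z_r^2\,f_r(w)}\,dr,\qquad s<T_z\wedge T_w .
\end{equation}
Initially $|\Delta_0|<1/(2h_0)=|Z_0|/2$. Suppose that there is a first time $s\le t$, $s<T_w$, at which $|\Delta_s|=|Z_s|/2$. Then $|f_r(w)|\ge|Z_r|/2$ for $r\le s$, so \eqref{eqn-two-point} yields
\[
2h_s=\Big|\frac{f_s'(z)}{\Delta_s}\Big|\ge\frac1{|w-z|}-4\int_0^sh_r\,dA_r>2h_s ,
\]
which is absurd. Hence $|f_s(w)|\ge\frac12\min_{[0,t]}|Z|>0$ for all $s\le t$ with $s<T_w$. By \eqref{eqn-blowup}, $T_w>t$.
\end{proof}

\subsection{Polar decomposition of \texorpdfstring{$\SLEG$}{SLE}}\label{sec-polar}

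Now let $U$ be the Brownian motion and fix $z\ne0$. Let $\theta_t$ be a continuous branch of $\arg Z_t$. For a continuous $\pi$-periodic function $F$ and $t<T_z$, put
\[
M_t=-\int_0^t\frac{dU_s}{Z_s},\qquad X_t^F=\int_0^tF(\theta_s)\,dA_s+\re M_t .
\]
We have $dZ_t=2\,dt/Z_t-dU_t$ and $d\langle U,U\rangle_t=(a-b+2ic)\,dt$. So It\^o's formula gives
\[
d\log Z_t=(k-ic)e^{-2i\theta_t}\,dA_t+dM_t=(\nu+i\mu)(\theta_t)\,dA_t+dM_t .
\]
By \eqref{eqn-deriv}, $d\log|f_t'(z)|=-2\cos(2\theta_t)\,dA_t$. Therefore
\begin{equation}\label{eqn-logs}
\log|Z_t|=\log|z|+X_t^{\nu},\qquad \log h_t=-\log|z|-X_t^{\nu+2\cos(2\,\cdot)} .
\end{equation}
Since $\Var\im(e^{-iu}U_1)=2D(u)$, we have $d\langle\im M\rangle_t=2D(\theta_t)\,dA_t$. Thus, for $\psi\in C^2$,
\begin{equation}\label{eqn-ito}
d\psi(\theta_t)=\G\psi(\theta_t)\,dA_t+\psi'(\theta_t)\,d\im M_t,\qquad\text{where }\G\psi=D\psi''+\mu\psi' .
\end{equation}

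By the Dambis--Dubins--Schwarz theorem~\cite[Section V.1]{RY99}, a continuous local martingale $N$ on $[0,T_z)$ with $N_0=0$ has the form $B_{\langle N\rangle}$ for a standard Brownian motion $B$. In particular, on the event that $A$ is bounded, $\re M$ is a.s.\ bounded, and so is $\log|Z|$. This would give $T_z=\int|Z|^2dA<\infty$ and contradict \eqref{eqn-blowup}. Hence
\begin{equation}\label{eqn-clock}
A_t\to\infty\quad\text{a.s.}
\end{equation}
Say that a process \emph{oscillates} if its limsup is $+\infty$ and its liminf is $-\infty$. The representation $N=B_{\langle N\rangle}$ also shows that, almost surely,
\begin{equation}\label{eqn-mart}
\langle N\rangle_t=O(A_t)\ \Rightarrow\ N_t=o(A_t),\qquad\qquad \langle N\rangle_t\to\infty\ \Rightarrow\ N\text{ oscillates}.
\end{equation}

\subsection{The stationary density and the Poisson equation}\label{sec-ode}

In this subsection $a,b>0$, and ``periodic'' means $\pi$-periodic. From \eqref{eqn-coeffs},
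\begin{equation}\label{eqn-div}
\mu(u)=D'(u)-2\sin2u .
\end{equation}
If $|c|<\sqrt{ab}$, then $D>0$. Otherwise $2D(u)=(a+b)\sin^2(u-x)$, where $\tan x=\pm\sqrt{b/a}$. In that case $D(x)=D'(x)=0$ and $\mu(x)=-2\sin 2x\ne0$.

\begin{lem}\label{lem-ode}
Let $\beta(u)$ be either $\mu(u)$ or $2\sin2u$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each smooth periodic $F$ there are a periodic $v\in C^1$ and a constant $J$ with $Dv'+\beta v=F+J$.
\item There is a strictly positive periodic $v\in C^1$ for which $Dv'+\beta v$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $W=\exp\int\beta/D$ on an interval where $D>0$, so that the equation reads $(vW)'=(F+J)W/D$.

\emph{Case 1: $D>0$.} For the solution with $v(0)=1$, the value $v(\pi)$ is a non-constant affine function of $J$. Choose $J$ so that $v(\pi)=1$. Then $v$ is periodic.

\emph{Case 2: $D(x)=0$.} We take $J=0$ and work on $(x,x+\pi)$. At both endpoints $D$ has a double zero and $\beta$ takes the same non-zero value. So $W\to0$ at one endpoint $e$ and $W\to\infty$ at the other, in both cases faster than any power of the distance. Define $v(u)=W(u)^{-1}\int_e^uFW/D$, which solves the equation on the open interval. Near either endpoint,
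\[
\frac{v'}{\beta}=\frac{(F/\beta-v)W}{DW},\qquad\text{and}\qquad
\frac{[(F/\beta-v)W]'}{[DW]'}=\frac{(F/\beta)'}{D'+\beta}.
\]
In the quotient $(F/\beta-v)W/(DW)$, the numerator and denominator both tend to $0$ at $e$, and the denominator tends to $\infty$ at the other endpoint. By L'H\^opital's rule, $v'\to(F/\beta)'(x)$ at both endpoints. Then $v=(F-Dv')/\beta\to(F/\beta)(x)$ at both endpoints, so $v$ extends to a periodic $C^1$ solution.

(b) Use the construction above with $F=0$ in Case 1 and $F=1$ in Case 2. If the constant $Dv'+\beta v$ is zero, we are in Case 1 and $v$ is a positive multiple of $1/W$. Otherwise $v'$ has the same strict sign at every zero of $v$. A periodic function with this property has no zeros, so $v$ or $-v$ is positive.
\end{proof}

From now on, $p$ is the function given by Lemma~\ref{lem-ode}(b) for $\beta=2\sin2u$, normalized so that $\int_0^{2\pi}p=1$. By \eqref{eqn-div},
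\begin{equation}\label{eqn-flux}
(Dp)'-\mu p=Dp'+2\sin(2u)\,p=J
\end{equation}
for a constant $J$. So $p$ is a strictly positive stationary density. Write $\bar F=\int_0^{2\pi}Fp$.

\begin{lem}[Poisson equation]\label{lem-poisson}
For each smooth periodic $F$ there is a periodic $\psi\in C^2$ with $\G\psi=F-\bar F$. The number $\bar F$ is the same for all stationary densities.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem-ode} with $\beta=\mu$. Subtract from the function in (a) a multiple of the function in (b), so that the result has mean zero. Its primitive $\psi$ is periodic, and $\G\psi=F-\lambda$ for a constant $\lambda$. If $q$ is any stationary density, then $\mu q-(Dq)'$ is constant, so
\[
\int_0^{2\pi}Fq-\lambda=\int_0^{2\pi}(\G\psi)\,q=\int_0^{2\pi}\psi'\,\big(\mu q-(Dq)'\big)=0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem-order}
The number $\gamma=\int_0^{2\pi}\cos(2u)p(u)\,du$ is positive. Hence $\II=\I+2\gamma>\I$.
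\end{lem}

\begin{proof}
Multiply \eqref{eqn-flux} by $p'/p$ and integrate. Since $\int_0^{2\pi}p'/p=0$,
\[
\int_0^{2\pi}\frac{D\,(p')^2}{p}\,du=-2\int_0^{2\pi}\sin(2u)\,p'\,du=4\gamma .
\]
The left side is positive, because $D>0$ almost everywhere and no positive constant solves \eqref{eqn-flux}.
\end{proof}

\section{Phases of \texorpdfstring{$\SLEG$}{SLE}}\label{sec-phases}

Fix $z\ne0$. Theorem~\ref{thm-phases} will follow from two propositions. The first reduces the phase to the growth of the two processes in \eqref{eqn-logs}.

\begin{prop}\label{prop-criteria}
For every $\Sigma$, the following implications hold almost surely.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\limsup A_t^{-1}\log|Z_t|<0$, then $T_z<\infty$. If $\limsup|Z_t|=\infty$, then $T_z=\infty$.
\item If $\limsup A_t^{-1}\log h_t<0$, then $d_z>0$. If $\limsup h_t=\infty$, then $d_z=0$.
\end{enumerate}
\end{prop}

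The second determines this growth.

\begin{prop}\label{prop-growth}
Let $a,b>0$ and let $F$ be smooth and $\pi$-periodic. Almost surely,
\[
\frac1{A_t}\int_0^tF(\theta_s)\,dA_s\to\bar F\qquad\text{and}\qquad \frac{X_t^F}{A_t}\to\bar F .
\]
If $\bar F=0$, then a.s.\ $X^F$ oscillates.
\end{prop}

\subsection{Proofs of the two propositions}

\begin{proof}[Proof of Proposition~\ref{prop-criteria}]
Recall that $A_t\to\infty$. In (a), the first hypothesis gives $|Z_t|\le Ce^{-\delta A_t}$ for some random $C,\delta>0$, so $T_z=\int|Z|^2dA\le C^2/(2\delta)$. The second implication is contained in \eqref{eqn-blowup}. In (b), the first hypothesis gives $h_t\le Ce^{-\delta A_t}$, so $1/d_z\le2C+4C/\delta$ by the upper bound of Lemma~\ref{lem-dist}. The second implication follows from the lower bound of that lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-growth}]
Let $\psi$ be as in Lemma~\ref{lem-poisson}. It is bounded, so \eqref{eqn-ito} gives
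\[
\int_0^tF(\theta_s)\,dA_s=\bar FA_t-\int_0^t\psi'(\theta_s)\,d\im M_s+O(1).
\]
The stochastic integral and $\re M$ have quadratic variation $O(A_t)$, so both limits follow from \eqref{eqn-mart}.

If $\bar F=0$, then $X^F=N+O(1)$ with $N=\re M-\int\psi'(\theta)\,d\im M$. Here $d\langle N\rangle_t=Q(\theta_t)\,dA_t$, where
\[
Q(u)=\Var\big(\re(e^{-iu}U_1)-\psi'(u)\im(e^{-iu}U_1)\big).
\]
This continuous $\pi$-periodic function is not identically zero. Indeed, $Q>0$ if $\Sigma$ is invertible, while if $D(x)=0$, then $\im(e^{-ix}U_1)=0$ and $Q(x)=a+b$. Choose a smooth $\pi$-periodic $\chi\not\equiv0$ with $0\le\chi\le Q$. Since $p>0$, we have $\bar\chi>0$, and the first limit applied to $\chi$ gives $\langle N\rangle_t\to\infty$. By \eqref{eqn-mart}, $N$ oscillates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-phases} for $a,b>0$]
The assertions about the density and the integrals were proved in Section~\ref{sec-ode}. By \eqref{eqn-logs} and Proposition~\ref{prop-growth}, a.s.
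\[
A_t^{-1}\log|Z_t|\to\I\qquad\text{and}\qquad A_t^{-1}\log h_t\to-\II,
\]
and each logarithm oscillates if its rate is zero. By Proposition~\ref{prop-criteria}, a.s.\ $T_z<\infty$ exactly when $\I<0$, and $d_z>0$ exactly when $\II>0$. Since $\I<\II$, these are the three stated cases.
\end{proof}

\subsection{The phase boundaries when the correlation is zero}\label{sec-c0}

Let $c=0$, so that $\nu(u)=k\cos2u$. If $a,b>0$, then
\[
\I=\tfrac12(4-a+b)\,\gamma\qquad\text{and}\qquad\II=\tfrac12(8-a+b)\,\gamma ,
\]
and the thresholds $4$ and $8$ follow from Lemma~\ref{lem-order}. The remaining case $ab=0$ is ordinary forward or reverse SLE. It is classical~\cite{RS05}, but we include a proof.

\medskip
\noindent\emph{Case 1: $a=0$.} Here $\partial_t\re Z_t=2\re Z_t/|Z_t|^2$, so $|\re Z_t|$ is non-decreasing. Hence $L_t\subset i\R$ for all $t$, and $T_z=\infty$, $d_z>0$ for every $z\notin i\R$. (Each point of $i\R$ is a.s.\ absorbed, since for it $|Z_t|$ is a Brownian motion of variance $b$ with drift $-2/|Z_t|$.)

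\medskip
\noindent\emph{Case 2: $b=0<a$.} Let $C_t=\int_0^t\cos(2\theta_s)\,dA_s$. We claim that a.s.\ $\liminf C_t/A_t>0$. For real $z$ we have $C_t=A_t$. Otherwise $\theta$ avoids $\pi\Z$, because $\partial_t\im Z_t=-2\im Z_t/|Z_t|^2$. So we may apply \eqref{eqn-ito} to $\phi(u)=(2\sin^2u)^{2/a}$. This function satisfies $D\phi'=\phi\sin2u$, and \eqref{eqn-div} gives
\[
\cos2u-\tfrac12\G\phi=(1-\phi)\cos2u+\tfrac4a\,\phi\cos^2u .
\]
The first term on the right is non-negative and vanishes only where $\cos2u=0$, and there the second term equals $2/a$. So the right side is at least some $\delta>0$. Since $\phi$ and $D(\phi')^2$ are bounded, \eqref{eqn-ito} and \eqref{eqn-mart} give $\int_0^t\G\phi(\theta_s)\,dA_s=o(A_t)$. Thus $C_t\ge\delta A_t+o(A_t)$, as claimed.

Now \eqref{eqn-logs} reads
\[
\log|Z_t/z|=\tfrac12(4-a)C_t+\re M_t,\qquad \log(|z|h_t)=\tfrac12(a-8)C_t-\re M_t .
\]
Since $\langle\re M\rangle_t=\frac a2(A_t+C_t)\to\infty$, the process $\re M$ is $o(A_t)$ and oscillates. By Proposition~\ref{prop-criteria}, a.s.\ $T_z<\infty$ exactly when $a>4$, and $d_z>0$ exactly when $a<8$. This completes the proof of Theorem~\ref{thm-phases}. \qed

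\begin{remark}\label{rem-axes}
When $ab=0$, integrability of $p$ forces $J=0$ in \eqref{eqn-flux}. Between zeros of $D$, a stationary density is then a multiple of $|\sin u|^{-8/a}$ (possible only if $b=0$ and $a>8$) or of $|\cos u|^{8/b}$ (if $a=0<b$). Both functions decrease on $(0,\pi/2)$, so $\gamma>0$. Thus the criterion in terms of $\I$ and $\II$ remains valid whenever it makes sense.
\end{remark}

\section{\texorpdfstring{$\SLEG$}{SLE} disconnects points}\label{sec-disconnects}

We keep the strategy of~\cite[Section 4]{GP23}: make a nearly vertical left hull cross a nearly horizontal right hull, and then use a zero-one law. The saving comes from letting the driver make one quick diagonal move, so that the two hulls enclose a triangle. Conjugating $U$ changes the sign of $c$, so we may assume that $c\ge0$.

In the following deterministic lemma, connectedness is \cite[Lemma 2.4]{GP23} and the bound on the real part appears in~\cite{LU22}. We prove both again.

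\begin{lem}\label{lem-hull}
Let $U:[0,1]\to\C$ be continuous with $|U|\le1/10$. Then $L_1$ is connected, contains $U_0$, satisfies $\re L_1\subset\re U([0,1])$, and meets both $\{\im w>1/2\}$ and $\{\im w<-1/2\}$.
\end{lem}

\begin{proof}
If $L_1$ were disconnected, some bounded open set $V$ would meet $L_1$ and satisfy $U_0\notin\overline V$ and $\partial V\cap L_1=\emptyset$. Let $\delta>0$ be the minimum of $|f_s(w)|$ over $s\le1$ and $w\in\partial V$. Let $t\in(0,1]$ be the first time at which $L_t$ meets $\overline V$. For $s<t$, the maximum principle for $1/f_s$ gives $|f_s|\ge\delta$ on $\overline V$. This contradicts \eqref{eqn-blowup}.

Since $\partial_t\re g_t$ has the sign of $\re f_t$, a point whose real part is outside the interval $\re U([0,1])$ moves away from that interval and is not absorbed. Next, $y_t=|\im g_t(w)|-1/10$ satisfies $\partial_ty_t^2\ge-4$ while it is positive. Hence $L_1$ lies in the rectangle $\{|\re w|\le0.1,\ |\im w|\le2.1\}$.

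The area theorem~\cite[Chapter 1]{Pom92} implies that if a map $w+\alpha/w+O(|w|^{-2})$ is injective and holomorphic outside a disk of radius $r$, then $|\alpha|\le r^2$. For $g_1$ we have $\alpha=2$. If $L_1$ missed one of the two half-planes, it would lie in a disk centered at $\pm0.8i$ with $r^2=0.1^2+1.3^2<2$, which is impossible.
\end{proof}

\begin{lem}\label{lem-triangle}
If $a,b>0$, then $\C\setminus L_2$ is disconnected with positive probability.
\end{lem}

\begin{proof}
\emph{Step 1: the driver.} Let $\xi$ be the positive multiple of $\sqrt a+i\sqrt b$ with $|\xi|=1/20$, and let $\ep>0$ be small depending on $\xi$. Consider the path which equals $0$ on $[0,1]$, equals $\xi$ on $[1+\ep^2,2]$, and is linear in between. With positive probability, $U$ stays at distance less than $\ep$ from this path on $[0,2]$. Indeed, either $\Sigma$ is invertible, or $U$ is $\sqrt a+i\sqrt b$ times a real Brownian motion. We work on this event.

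\emph{Step 2: two continua.} Let $K=\C\setminus g_1(\C\setminus L_1)$, and let $K'$ be the time-$1$ left hull of $s\mapsto U_{1+s}$. By the flow property, $g_1$ maps $\C\setminus L_2$ homeomorphically onto $\C\setminus(K\cup K')$. Reversing time, $s\mapsto ig_{1-s}(w)$ solves the Loewner equation with driver $s\mapsto iU_{1-s}$, so $iK$ is the time-$1$ left hull of that driver. By Lemma~\ref{lem-hull}, $K$ and $K'$ are compact, connected and contain $U_1$. Moreover, $K$ lies in $S=\{|\im w|<\ep\}$ and meets $\{\re w>1/2\}$, and $K'$ meets $\{\im w<-1/2\}$.

We claim that $K'$ lies in the open $5\ep$-neighborhood $S'$ of $[0,\xi]\cup(\xi+i\R)$. A point outside $S'$ has speed at most $1/\ep$ for as long as it has moved by at most $\ep$, during the first $\ep^2$ units of time. So it moves by at most $\ep$ in that period. Its real part is then at least $4\ep$ away from $\re\xi$. As in Lemma~\ref{lem-hull}, it is not absorbed afterwards.

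\emph{Step 3: a loop.} Let $w_0$ be the centroid of the triangle with vertices $0,\re\xi,\xi$. For small $\ep$, the sets $S$ and $S'$ are simply connected and miss $w_0$. Suppose that a path $\eta$ joins $w_0$ to $\infty$ in $\C\setminus(K\cup K')$. Connected open sets are path connected, so there is a path in $S\setminus\eta$ from $U_1$ to $\{\re w>1/2\}$, and a path in $S'\setminus\eta$ from $U_1$ to $\{\im w<-1/2\}$. Consider the square of side $10\ep$ centered at $\re\xi$. The first path crosses it from left to right and the second crosses it from top to bottom, so they meet in it. Following the first path to a meeting point and the second one back gives a loop which is homotopic in $\C\setminus\{w_0\}$ to the boundary of the triangle. This loop winds around $w_0$ but avoids $\eta$, a contradiction. So $\C\setminus(K\cup K')$ is disconnected, and hence so is $\C\setminus L_2$.
\end{proof}

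\begin{proof}[Proof of Theorem~\ref{thm-disconnects}]
(a) Let $E_w$ be the event that $w$ lies in a bounded component of $\C\setminus L_t$ for some $t$. By Lemma~\ref{lem-triangle} and a countable union over disks, there is $q>0$ such that $\PP(E_w)\ge q$ for all $w$ in some deterministic disk. By Brownian scaling and the symmetry $U\mapsto-U$, the probability $\PP(E_w)$ depends only on $\arg w$ modulo $\pi$. So $\PP(E_w)\ge q$ whenever $\arg w\in\Lambda$, where $\Lambda$ is a closed $\pi$-periodic set with non-empty interior.

Apply Proposition~\ref{prop-growth} to a smooth bump function supported in $\Lambda$. It shows that the stopping times $\tau_n=\inf\{t:A_t\ge n,\ \theta_t\in\Lambda\}$ are a.s.\ less than $T_z$, and they increase to $T_z$. Given $\mathcal F_{\tau_n}=\sigma(U_{\cdot\wedge\tau_n})$, with probability at least $q$ there is an $s$ such that $Z_{\tau_n}$ lies in a bounded complementary component of the time-$s$ hull of $U_{\tau_n+\cdot}-U_{\tau_n}$. In that case $E_z$ occurs, because $f_{\tau_n}$ would carry a path from $z$ to $\infty$ avoiding $L_{\tau_n+s}$ to a path from $Z_{\tau_n}$ to $\infty$ avoiding this hull. Thus $\PP(E_z\mid\mathcal F_{\tau_n})\ge q$ for all $n$. Since $E_z$ is determined by $U|_{[0,T_z)}$, L\'evy's zero-one law gives $\PP(E_z)=1$.

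(b) Fix $t>0$. By (a) and scaling, the probability that a point $r>0$ lies in a bounded component of $\C\setminus L_s$ for some $s\le t$ tends to $1$ as $r\to0$. Such a component is open and is disjoint from the unbounded component of $\C\setminus L_{t'}$ for every $t'\ge t$. Now let $t\to0$ along a sequence.
\end{proof}

\section{Open problems}

Two related questions from \cite[Section 5]{GP23} are not answered here.

\begin{ques}
Do the surfaces $\I=0$ and $\II=0$ have a closed form when $c\neq0$?
\end{ques}

\begin{ques}
Does the hull eventually stop growing in every bounded set? The absence of a dense phase gives information only about one fixed point at a time.
\end{ques}

\begin{thebibliography}{BBP22}

\bibitem[BBP22]{BBP22}
J.~Bedrossian, A.~Blumenthal and S.~Punshon-Smith.
A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations.
\emph{Invent. Math.}, 227:429--516, 2022. arXiv:2007.15827.

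\bibitem[Bha82]{Bha82}
R.~N. Bhattacharya.
On the functional central limit theorem and the law of the iterated logarithm for Markov processes.
\emph{Z. Wahrsch. Verw. Gebiete}, 60:185--201, 1982.

\bibitem[Bru25]{Bru25}
L.~Brummet.
Phase transition for Loewner evolutions with complex linear drivers.
arXiv:2509.05726, 2025.

\bibitem[GP23]{GP23}
E.~Gwynne and J.~Pfeffer, with simulations by M.~Park.
Loewner evolution driven by complex Brownian motion.
\emph{Ann. Probab.}, 51(6):2086--2130, 2023. arXiv:2203.07313.

\bibitem[Kha67]{Kha67}
R.~Z. Khasminskii.
Necessary and sufficient conditions for the asymptotic stability of linear stochastic systems.
\emph{Theory Probab. Appl.}, 12:144--147, 1967.

\bibitem[Law05]{Law05}
G.~F. Lawler.
\emph{Conformally Invariant Processes in the Plane}.
American Mathematical Society, 2005.

\bibitem[LU22]{LU22}
J.~Lind and J.~Utley.
Phase transition for a family of complex-driven Loewner hulls.
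\emph{Involve}, 15(3):447--474, 2022. arXiv:2106.14940.

\bibitem[Pom92]{Pom92}
C.~Pommerenke.
\emph{Boundary Behaviour of Conformal Maps}.
Springer, 1992.

\bibitem[RS]{RS}
S.~Rohde and O.~Schramm.
Unpublished work, as reported in~\cite{GP23}.

\bibitem[RS05]{RS05}
S.~Rohde and O.~Schramm.
Basic properties of SLE.
\emph{Ann. of Math. (2)}, 161(2):883--924, 2005.

\bibitem[Rue79]{Rue79}
D.~Ruelle.
Ergodic theory of differentiable dynamical systems.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 50:27--58, 1979.

\bibitem[RY99]{RY99}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}, third edition.
Springer, 1999.

\bibitem[Sch00]{Sch00}
O.~Schramm.
Scaling limits of loop-erased random walks and uniform spanning trees.
\emph{Israel J. Math.}, 118:221--288, 2000.

\bibitem[Tra17]{Tra17}
H.~Tran.
Loewner equation driven by complex-valued functions.
arXiv:1707.01023, 2017.

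\end{thebibliography}

\end{document}
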